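\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\str}{\operatorname{str}}
\newcommand{\End}{\operatorname{End}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[On the minimal degree of identities]{On the minimal degree of identities of verbally prime algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be the Grassmann algebra, and let $d(A)$ be the least degree of a polynomial identity of an algebra $A$. Trace identities give the bounds $d(M_{n,n})\ge n^2+2n$ and $d(M_n(E))\ge n(n+3)/2$. We improve both by a term of order $n^{4/3}$, and obtain a similar bound for $M_{a,b}$ with $1\le a/b\le 1.8$. The proofs rest on an inequality for linear combinations of long cycles, valid in both the ordinary and the spin group algebra of the symmetric group. Samoilov's conjecture on the exact value of $d(M_{a,b})$ is not settled here.
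\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be an associative PI algebra over $\C$, and denote by $d(A)$ the least degree of a nonzero polynomial identity of $A$. Let $E=E_0\oplus E_1$ be the Grassmann algebra on countably many generators. For $a\ge b\ge1$, let $M_{a,b}\subset M_{a+b}(E)$ consist of the matrices whose diagonal blocks, of sizes $a$ and $b$, have entries in $E_0$, and whose other entries lie in $E_1$. By a theorem of Kemer \cite{Ke}, the nontrivial verbally prime varieties are those generated by $M_n(\C)$, $M_n(E)$ and $M_{a,b}$. The Amitsur--Levitzki theorem \cite{AL} says that $d(M_n(\C))=2n$. Finding $d(A)$ for the other two families is an open problem.

A few small cases are known: $d(E)=3$ \cite{KR}, $d(M_{1,1})=5$ \cite{P}, and, by a computer calculation of Vishne \cite{V}, $d(M_2(E))=8$ and $d(M_{2,1})\ge9$. Samoilov \cite{Sa} constructed an identity of $M_{a,b}$ of degree $2(ab+a+b)-b$, and conjectured that this degree is minimal. In the other direction, an ordinary identity is in particular a trace identity. So the results of Razmyslov \cite{R2} and Sergeev \cite{Se} imply
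\begin{equation}\label{old}
d(M_{a,b})\ge ab+a+b,\qquad d(M_n(E))\ge \frac{n(n+3)}2 .
\end{equation}
We know of no better published lower bounds for $M_{n,n}$ or $M_n(E)$ with $n$ large.

In this paper we show that the absence of traces increases the degree by a superlinear amount. In particular, we prove that
\begin{align*}
d(M_{n,n})&>n^2+2n+4^{-1/3}(n+1)^{4/3}-(n+1),\\
d(M_n(E))&>\frac{n(n+3)}2+\frac12(n+1)^{4/3}-(n+1).
\end{align*}
This falls short of Samoilov's conjecture, which predicts the leading term $2n^2$ for $M_{n,n}$.

In Section 2 we prove the inequality on which these bounds depend. In Section 3 we apply it to $M_{a,b}$, and in Section 4 we apply its spin version to $M_n(E)$. Section 5 describes the gap that remains.

The use of Young diagrams to study combinations of long cycles goes back to Razmyslov's bound in the Nagata--Higman theorem \cite{R1}, which was recently sharpened by Goel \cite{G}. The sign argument in Lemma \ref{ordF} is taken from \cite{R1}.

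\section{An inequality for long cycles}

\subsection{Some notations}
Permutations are multiplied from right to left. An $N$-cycle in $S_N$ is called a \emph{long cycle}. Let $\Cl_N$ be the Clifford algebra with anticommuting odd generators $\gamma_1,\ldots,\gamma_N$ satisfying $\gamma_i^2=1$. We treat two algebras $R_N$ at the same time, each with generators $t_{uv}$, $u\ne v$.

In the \emph{ordinary case}, $R_N=\C S_N$ and $t_{uv}=(u\,v)$.

In the \emph{spin case}, $R_N$ is the subalgebra of $\C S_N\otimes \Cl_N$ generated by
$$
t_{uv}=(u\,v)\otimes\frac{\gamma_u-\gamma_v}{\sqrt2}.
$$
This is Schur's twisted group algebra of $S_N$.

In both cases $R_N$ is graded by the group $S_N$. We write $F_\sigma$ for the component of $F\in R_N$ of degree $\sigma$. We say that $F$ is \emph{supported on long cycles} if $F_\sigma=0$ for all other $\sigma$.

Equip $R_N$ with the Hermitian product for which the elements $\sigma$, respectively $\sigma\otimes\gamma_{i_1}\cdots\gamma_{i_k}$ with $i_1<\cdots<i_k$, are orthonormal. Components of different degrees are orthogonal. Left multiplication by $t_{uv}$ is unitary and self-adjoint.

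Put
$$
Z=\sum_{k=1}^N m_k^2,\qquad\text{where } m_k=\sum_{i<k}t_{ik}.
$$
We need two standard facts about this element.

In the ordinary case, $R_N$ is the direct sum of simple ideals $R_\lambda$, indexed by the partitions of $N$. By \cite{J}, $Z$ acts on $R_\lambda$ by the scalar
$$
\kappa(\lambda)=\sum_{(i,j)\in\lambda}(j-i)^2 .
$$

In the spin case, $R_N$ is the direct sum of simple superalgebras $R_\lambda$, indexed by the partitions of $N$ into distinct parts. By \cite{N,VS}, $Z$ acts on $R_\lambda$ by the scalar
$$
\kappa(\lambda)=\sum_i\sum_{c=0}^{\lambda_i-1}\frac{c(c+1)}2=\sum_i\frac{\lambda_i^3-\lambda_i}{6}.
$$

We say that $\lambda$ \emph{occurs} in $F$ if the projection of $F$ to $R_\lambda$ is nonzero.

\subsection{The main inequality}

\begin{theorem}\label{ineq}
Let $N\ge4$, and let $F\in R_N$ be a nonzero element supported on long cycles. Then, in both the ordinary and the spin case,
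$$
\langle ZF,F\rangle\ge\frac{N^2}{4}\,\|F\|^2 .
$$
In particular, some $\lambda$ occurring in $F$ satisfies $\kappa(\lambda)\ge N^2/4$.
\end{theorem}

For distinct $u,v,w$, put $\tau_{uvw}=t_{wu}t_{vu}$. In the ordinary case this is the $3$-cycle $(u\,v\,w)$. In the spin case
$$
\tau_{uvw}=(u\,v\,w)\otimes\tfrac12(1+\gamma_v\gamma_u+\gamma_w\gamma_v+\gamma_u\gamma_w).
$$
So in both cases
\begin{equation}\label{cyc}
\tau_{uvw}=\tau_{vwu}=\tau_{wuv}.
\end{equation}
Let $K$ be the sum of the elements $\tau_{uvw}$, with one term for each $3$-cycle of $S_N$. Each $3$-cycle can be written uniquely with its largest entry first. Hence expanding the squares in $Z$ gives
\begin{equation}\label{ZK}
Z=\binom N2+K .
\end{equation}

From now until the end of the section, $\pi$ runs over the long cycles. For $1\le u\le N$ and $1\le l\le N-2$, define
$$
G_{u,l}=\sum_{\pi}t_{\pi^l(u),u}\,F_\pi .
$$
The theorem will be deduced from the following lemma.

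\begin{lemma}\label{norm}
We have
$$
\|G_{u,l}\|^2=\|F\|^2+\sum_\pi\ \sum_{m=l+1}^{N-1}\big\langle \tau_{u,\pi^l(u),\pi^m(u)}F_\pi,\,F\big\rangle .
$$
\end{lemma}

\subsection{Proof of Lemma \ref{norm}}
The left-hand side is the sum, over pairs of long cycles $\pi,\pi'$, of the numbers
$$
\langle t_{vu}F_\pi,\,t_{wu}F_{\pi'}\rangle,\qquad v=\pi^l(u),\quad w=(\pi')^l(u).
$$
The pairs with $\pi=\pi'$ contribute $\|F\|^2$. A pair with $\pi\ne\pi'$ contributes zero unless $(v\,u)\pi=(w\,u)\pi'$. This equality forces $w\ne v$.

Fix $\pi$ and put $\sigma=(v\,u)\pi$. Then $\sigma$ has two cycles,
$$
\big(u\ \ \pi(u)\ \ldots\ \pi^{l-1}(u)\big)\quad\text{and}\quad\big(\pi^l(u)\ \ldots\ \pi^{N-1}(u)\big).
$$
For $w\ne u,v$, the permutation $\pi'=(w\,u)\sigma$ is a long cycle exactly when $w$ lies in the second cycle. This means that $w=\pi^m(u)$ with $l<m<N$.

For such $w$, the permutation $\pi'$ agrees with $\pi$ at $\pi^i(u)$ for $0\le i\le l-2$, and it sends $\pi^{l-1}(u)$ to $w$. So the condition $w=(\pi')^l(u)$ holds automatically.

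Thus the pairs to be counted correspond bijectively to the pairs $(\pi,m)$ with $l<m<N$. The contribution of such a pair is
$$
\langle t_{wu}t_{vu}F_\pi,F_{\pi'}\rangle=\langle\tau_{uvw}F_\pi,F\rangle ,
$$
because $\tau_{uvw}F_\pi$ has degree $\pi'$. The lemma is proved. \qed

\subsection{Proof of Theorem \ref{ineq}}
Call a $3$-cycle $(u\,v\,w)$ \emph{compatible} with $\pi$ if $u,v,w$ appear in this cyclic order along $\pi$. If it is not compatible, then $w$ lies in the same cycle of $(v\,u)\pi$ as $u$. In that case $(u\,v\,w)\pi$ has three cycles, and $\tau_{uvw}F_\pi$ is orthogonal to $F$. Hence
\begin{equation}\label{comp}
\langle KF,F\rangle=\sum_\pi\ \sum_{(u\,v\,w)\text{ compatible with }\pi}\langle\tau_{uvw}F_\pi,F\rangle .
\end{equation}

Multiply the formula of Lemma \ref{norm} by $N-2-l$, and sum over $u$ and $l$. The coefficient of $\|F\|^2$ is
$$
N\sum_{l=1}^{N-2}(N-2-l)=\frac{N(N-2)(N-3)}2 .
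$$

Now consider a term of \eqref{comp}. The points $u,v,w$ divide $\pi$ into three arcs. Their lengths $l_1,l_2,l_3$ lie between $1$ and $N-2$ and add up to $N$. By \eqref{cyc}, this term appears in our sum three times, once for each choice of the first point, with $l=l_1,l_2,l_3$. Its total coefficient is
$$
3(N-2)-(l_1+l_2+l_3)=2(N-3),
$$
which does not depend on the term. We obtain
$$
\sum_{u,l}(N-2-l)\,\|G_{u,l}\|^2=\frac{N(N-2)(N-3)}2\,\|F\|^2+2(N-3)\langle KF,F\rangle .
$$

The left-hand side is nonnegative and $N>3$, so
$$
\langle KF,F\rangle\ge-\frac{N(N-2)}4\|F\|^2.
$$
By \eqref{ZK},
$$
\langle ZF,F\rangle\ge\Big(\frac{N(N-1)}2-\frac{N(N-2)}4\Big)\|F\|^2=\frac{N^2}4\|F\|^2 .
$$

Finally, $Z$ is self-adjoint, and $F$ is a sum of eigenvectors of $Z$ whose eigenvalues are the numbers $\kappa(\lambda)$ with $\lambda$ occurring in $F$. The largest of these numbers is therefore at least $N^2/4$. \qed

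\section{The identities of $M_{a,b}$}

\subsection{The main theorem about $M_{a,b}$}
In this section $R_N=\C S_N$. Let $a\ge b\ge1$, and put
$$
p=a+1,\qquad r=a-b,\qquad N_0=p^2-r^2 .
$$

\begin{theorem}\label{Mab}
Write $d(M_{a,b})=N_0-1+e$. Then $e\ge0$ and
\begin{equation}\label{ord}
\frac{(N_0+e)^2}{4}\le\frac{N_0(p^2+r^2-1)}6+\sum_{j=0}^{e-1}(p+j)^2 .
\end{equation}
Consequently, if $p^2>5r^2$, then
$$
d(M_{a,b})>N_0-1+\Big(\frac{N_0(p^2-5r^2)}4\Big)^{1/3}-p .
$$
\end{theorem}

For $a=b=n$ this is the bound stated in the introduction. If $a\le1.8\,b$, then $r\le4p/9$, so the cube root has order $p^{4/3}$.

Let $\nu$ be the diagram obtained from the $p\times p$ square by removing the $r\times r$ square at its outer corner. It has $N_0$ boxes. We need two lemmas.

\begin{lemma}\label{ordF}
Let $N=d(M_{a,b})+1$. There is a nonzero $F\in\C S_N$, supported on long cycles, such that every $\lambda$ occurring in $F$ contains $\nu$.
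\end{lemma}

\begin{lemma}\label{ordk}
If $\lambda\supset\nu$ has $N_0+e$ boxes, then $\kappa(\lambda)$ is at most the right-hand side of \eqref{ord}.
\end{lemma}

\subsection{Proof of Lemma \ref{ordF}}
Let $\str:M_{a,b}\to E_0$ be the supertrace. For $\sigma\in S_N$, let $\str_\sigma(x_1,\ldots,x_N)$ be the product of the factors $\str(x_{i_1}\cdots x_{i_k})$ over the cycles $(i_1\ldots i_k)$ of $\sigma$. Razmyslov's theorem (\cite{R2}, see also \cite{B}) states that $\sum_\sigma c_\sigma\str_\sigma$ vanishes on $M_{a,b}$ if and only if every $\lambda$ occurring in $\sum_\sigma c_\sigma\sigma$ satisfies $\lambda_{a+1}\ge b+1$.

By linearization, $M_{a,b}$ has a nonzero multilinear identity $f(x_1,\ldots,x_{N-1})$. Then $\str(f x_N)$ vanishes on $M_{a,b}$. Distinct monomials of $f$ give distinct long cycles. So the corresponding element $F\in\C S_N$ is nonzero and supported on long cycles. By Razmyslov's theorem, every $\lambda$ occurring in $F$ contains the rectangle with $a+1$ rows and $b+1$ columns.

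The automorphism $\sigma\mapsto\sgn(\sigma)\sigma$ sends $F$ to $(-1)^{N-1}F$. It also sends $R_\lambda$ to $R_{\lambda'}$, where $\lambda'$ is the transposed diagram. Hence $\lambda'$ occurs in $F$ whenever $\lambda$ does, and so $\lambda$ contains the transposed rectangle as well. The union of the two rectangles is $\nu$. \qed

\subsection{Proof of Lemma \ref{ordk}}
For a $k\times k$ square we have $\sum_{i,j}(j-i)^2=k^2(k^2-1)/6$. The square removed in the definition of $\nu$ is centered on the main diagonal. Therefore
$$
\kappa(\nu)=\frac{p^2(p^2-1)-r^2(r^2-1)}6=\frac{N_0(p^2+r^2-1)}6 .
$$
Pass from $\nu$ to $\lambda$ through a chain of Young diagrams, adding one box at a time. After $j$ steps, all rows and columns have length at most $p+j$. So the next box increases $\kappa$ by at most $(p+j)^2$. \qed

\subsection{Proof of Theorem \ref{Mab}}
By Lemma \ref{ordF}, we have $N\ge N_0\ge4$, so $e\ge0$. Inequality \eqref{ord} follows from Theorem \ref{ineq} and Lemma \ref{ordk}.

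The sum in \eqref{ord} is less than $(p+e)^3/3$. Hence
$$
(p+e)^3>\frac{3N_0^2}4-\frac{N_0(p^2+r^2)}2=\frac{N_0(p^2-5r^2)}4 ,
$$
which gives the last assertion. \qed

\begin{example}
Let $a=b=1$, so that $p=2$, $r=0$ and $N_0=4$. For $e=0$ inequality \eqref{ord} reads $4\le2$, and for $e=1$ it reads $25/4\le6$. Both are false, so $d(M_{1,1})\ge5$. This is the exact value \cite{P}.
\end{example}

\section{The identities of $M_n(E)$}

\subsection{The main theorem about $M_n(E)$}
In this section $R_N$ is the spin algebra. Let $n\ge2$, and put
$$
p=n+1,\qquad N_0=\frac{p(p+1)}2.
$$

\begin{theorem}\label{MnE}
Write $d(M_n(E))=N_0-1+e$. Then $e\ge0$ and
\begin{equation}\label{spin}
\frac{(N_0+e)^2}4\le\frac{N_0(N_0-1)}6+\sum_{j=0}^{e-1}\frac{(p+j)(p+j+1)}2 .
\end{equation}
Consequently,
$$
d(M_n(E))>\frac{n(n+3)}2+\frac12(n+1)^{4/3}-(n+1).
$$
\end{theorem}

As before, the theorem reduces to two lemmas.

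\begin{lemma}\label{spinF}
Let $N=d(M_n(E))+1$. There is a nonzero $F\in R_N$, supported on long cycles, such that every $\lambda$ occurring in $F$ has at least $p$ parts.
\end{lemma}

\begin{lemma}\label{spink}
Let $\lambda$ be a partition into distinct parts, with at least $p$ parts. Then $|\lambda|=N_0+e$ with $e\ge0$, and $\kappa(\lambda)$ is at most the right-hand side of \eqref{spin}.
\end{lemma}

\subsection{Proof of Lemma \ref{spinF}}
Let $P_{uv}$ be the operator on $(\C^n)^{\otimes N}$ which interchanges the factors $u$ and $v$. The action of $S_N$ on this space induces a homomorphism
$$
\rho:R_N\to\End\big((\C^n)^{\otimes N}\big)\otimes \Cl_N,\qquad \rho(t_{uv})=P_{uv}\otimes\frac{\gamma_u-\gamma_v}{\sqrt2}.
$$
By Sergeev duality (\cite{Se}, see also \cite{St}), the kernel of $\rho$ is the sum of the $R_\lambda$ such that $\lambda$ has more than $n$ parts. So it suffices to find a nonzero element of $\ker\rho$ supported on long cycles.

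Put $d=N-1$, and let
$$
f=\sum_{\sigma\in S_d}c_\sigma x_{\sigma(1)}\cdots x_{\sigma(d)}
$$
be a nonzero multilinear identity of $M_n(E)$. Define
$$
F=\sum_{\sigma\in S_d}\sgn(\sigma)\,c_\sigma\,t_{\sigma(1),N}\cdots t_{\sigma(d),N}.
$$
The permutations $(\sigma(1)\,N)\cdots(\sigma(d)\,N)$ are pairwise distinct long cycles. So $F$ is nonzero and supported on long cycles. We claim that $\rho(F)=0$.

For $I\subset\{1,\ldots,d\}$, let $\epsilon_I(\sigma)$ be the sign of the order in which the elements of $I$ appear in the sequence $\sigma(1),\ldots,\sigma(d)$. Take $a_1,\ldots,a_N\in M_n(\C)$ and distinct generators $\theta_i$ of $E$. Substitute $x_i=\theta_ia_i$ for $i\in I$, and $x_i=a_i$ for $i\notin I$. Since $f$ is an identity, we get
\begin{equation}\label{twist}
\sum_\sigma c_\sigma\epsilon_I(\sigma)\,a_{\sigma(1)}\cdots a_{\sigma(d)}=0 .
\end{equation}
On the other hand,
$$
\tr\big(P_{\sigma(1),N}\cdots P_{\sigma(d),N}\,(a_1\otimes\cdots\otimes a_N)\big)=\tr(a_{\sigma(1)}\cdots a_{\sigma(d)}a_N).
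$$
The trace form is nondegenerate, so \eqref{twist} implies
$$
Q_I:=\sum_\sigma c_\sigma\epsilon_I(\sigma)\,P_{\sigma(1),N}\cdots P_{\sigma(d),N}=0\qquad\text{for every } I.
$$

It remains to compute the Clifford factors. For $i\le d$, put $\eta_i=\gamma_i\gamma_N$. The $\eta_i$ anticommute with each other, and $\eta_i$ commutes with $\gamma_j$ for $j\ne i,N$. Also $\gamma_i-\gamma_N=\gamma_i(1-\eta_i)$. Therefore
\begin{align*}
(\gamma_{\sigma(1)}-\gamma_N)\cdots(\gamma_{\sigma(d)}-\gamma_N)
&=\gamma_{\sigma(1)}\cdots\gamma_{\sigma(d)}\,(1-\eta_{\sigma(1)})\cdots(1-\eta_{\sigma(d)})\\
&=\sgn(\sigma)\,\gamma_1\cdots\gamma_d\sum_I(-1)^{|I|}\epsilon_I(\sigma)\,\eta_I ,
\end{align*}
where $\eta_I$ is the product of the $\eta_i$, $i\in I$, in increasing order. Hence
$$
\rho(F)=2^{-d/2}\sum_I(-1)^{|I|}\,Q_I\otimes\gamma_1\cdots\gamma_d\,\eta_I=0,
$$
as claimed. \qed

\subsection{Proof of Lemma \ref{spink}}
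Since the parts of $\lambda$ are distinct, $\lambda$ contains the staircase $\delta=(p,p-1,\ldots,1)$. This diagram has $N_0$ boxes, and
$$
\kappa(\delta)=\sum_{i=1}^p\frac{i^3-i}6=\frac{N_0^2-N_0}6 .
$$
Pass from $\delta$ to $\lambda$ by increasing one part, possibly zero, by $1$ at a time. Raising a part from $c$ to $c+1$ increases $\sum_i(\lambda_i^3-\lambda_i)/6$ by $c(c+1)/2$. After $j$ steps every part is at most $p+j$, and the bound follows. \qed

\subsection{Proof of Theorem \ref{MnE}}
By Lemmas \ref{spinF} and \ref{spink}, we have $N\ge N_0\ge6$, so $e\ge0$. Theorem \ref{ineq} now gives \eqref{spin}.

The sum in \eqref{spin} equals $\big((p+e)^3-p^3-e\big)/6$. Hence
$$
(p+e)^3>\frac{3N_0^2}2-N_0^2=\frac{N_0^2}2>\frac{p^4}8 ,
$$
so $e>\frac12p^{4/3}-p$. Since $N_0-1=n(n+3)/2$, the theorem is proved. \qed

\section{The remaining gap}

\begin{remark}
Samoilov's identity gives $d(M_{n,n})\le2n^2+3n$. For $M_n(E)$, Razmyslov's theorem gives $d(M_n(E))\le n^2+2n$, as follows.

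Take a nonzero element of the ideal of $\C S_{(n+1)^2}$ attached to the square diagram. After multiplying it by a permutation, we may assume that some long cycle has a nonzero coefficient. Write the corresponding trace identity of $M_{n,n}$ as $\str(gx)$, where $x$ is the last variable. Then $g$ vanishes on $M_{n,n}$. The map
$$
y_0+y_1\mapsto\begin{pmatrix}y_0&y_1\\y_1&y_0\end{pmatrix},\qquad y_i\in M_n(E_i),
$$
embeds $M_n(E)$ into $M_{n,n}$ as a subalgebra on which the supertrace is zero. So the terms of $g$ without traces form a nonzero identity of $M_n(E)$.

Thus for both families the upper and lower bounds still differ asymptotically by a factor of $2$.
\end{remark}

\begin{remark}
The exponent $4/3$ comes from diagrams with one very long row or column. Suppose that $a=b=n$, and that all diagrams occurring in the element $F$ of Lemma \ref{ordF} have at most $Cp$ rows and at most $Cp$ columns. Then each box outside $\nu$ contributes at most $C^2p^2$ to $\kappa$, and Theorem \ref{ineq} gives
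$$
e\ge \frac{p^2}{12C^2}.
$$
So a bound on $C$ independent of $n$ would improve the leading coefficient in \eqref{old}. We have not been able to exclude longer rows and columns.
\end{remark}

\end{document}
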